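\documentclass[twocolumn,nofootinbib,prd,aps,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\gev}{\text{GeV}}
\newcommand{\tev}{\text{TeV}}
\newcommand{\ifb}{\text{fb}^{-1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rs}{\sqrt{s}}

\begin{document}
\title{The $H/A$ Factory as a Charged Higgs Spectrometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a muon collider built to study the heavy neutral Higgs bosons $H$ and $A$ also measures the mass of their charged partner, at half the energy needed to pair produce it. The handle is the $W$ radiated in $\mu^+\mu^-\to H/A\to Wtb$. Its longitudinal amplitude depends at first order on the charged--neutral mass difference and has a zero whose position fixes $m_{H^\pm}$. For massless fermions the zero lies at $90^\circ$ exactly when the supersymmetric relation $m_{H^\pm}^2=m_A^2+m_W^2$ holds. We derive the resulting error, which for narrow states does not depend on the width, and construct an estimator. In the $1.55\,\tev$ benchmark of Eichten and Martin, $500\,\ifb$ on the neutral peak gives $m_{H^\pm}$ to $3$--$4\,\gev$, although no $H^\pm$ is produced. The same luminosity collected $130\,\gev$ higher gives the mass to $0.6$--$0.8\,\gev$ and the width to about $10\%$. These are statistical, parton-level errors at tree level, including an estimate of the continuum.
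\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A heavy second Higgs doublet contains a scalar $H$, a pseudoscalar $A$ and a charged pair $H^\pm$. Their mass differences come from electroweak symmetry breaking, so measuring them is a direct test of the scalar potential.

Eichten and Martin~\cite{EM} showed that a muon collider can do this for the neutral states. For a $1.55\,\tev$ pair split by $10\,\gev$, a scan of the $s$-channel resonance gives each mass to $0.5\,\gev$ and each width to $0.7\,\gev$. Their analysis leaves $H^\pm$ undetermined. Yet in the minimal supersymmetric model (MSSM) the charged splitting is by far the larger one at tree level. The relation
\begin{equation}
m_\pm^2=m_A^2+m_W^2,\qquad m_\pm\equiv m_{H^\pm},
\label{eq:mssm}
\end{equation}
puts $H^\pm$ above $A$ by $2.1\,\gev$ at this mass. The neutral splitting, $m_Z^2\sin^22\beta/2m_A$, is only $0.03\,\gev$ for $\tan\beta=20$.

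In this paper we extend their result to the whole doublet, using the same machine and unpolarized beams. Data taken on the neutral peak already determine $m_\pm$, with error
\begin{equation}
\delta m_\pm=\frac{\pi v}{\sqrt{2NL}},\qquad v=246\,\gev .
\label{eq:main}
\end{equation}
Here $N$ is the number of $H/A\to b\bar b$ events and $L$ is a dimensionless phase-space integral derived below. For their benchmark the error is $0.2$--$0.3\%$ of the mass. A second run at $8\%$ higher energy reduces it to $0.04$--$0.05\%$, which is close to their error on the neutral masses and fine enough to probe Eq.~(\ref{eq:mssm}).

Section~\ref{sec:other} reviews earlier work. Section~\ref{sec:MC} derives the amplitude and its zero, and Section~\ref{sec:sens} turns these into a mass measurement. We evaluate the benchmark on the peak in Section~\ref{sec:NS} and above it in Section~\ref{sec:factory}. Section~\ref{sec:disc} lists what remains to be done. No simulation is used anywhere.

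\section{$H^\pm$ at the LHC and lepton colliders}
\label{sec:other}

LHC studies project percent-level mass errors for a charged Higgs of a few hundred GeV~\cite{LH}. The best projections we know for heavier states come from full simulations of pair production at a $3\,\tev$ $e^+e^-$ collider. They give about $0.3\%$ for an $H^\pm$ of $0.75$--$0.9\,\tev$~\cite{CDR}, and $3$--$5\,\gev$ for an $A$ of $1.14\,\tev$ with $3\,\text{ab}^{-1}$~\cite{BF}. Such a machine cannot pair produce the states considered here.

At a muon collider, work on the resonance has concerned the neutral states: their line shape~\cite{BBGH}, their CP properties~\cite{GGP,ACL,DKP}, and their discovery by radiative return~\cite{CHLM}. Charged Higgs production at high energy is surveyed in Ref.~\cite{HLSSW}. The process $\mu^+\mu^-\to W^\mp H^\pm$ was computed by Akeroyd, Arhrib and Dove~\cite{AAD}, and its observability was studied in Ref.~\cite{Hashemi}. We use that process in Section~\ref{sec:factory}.

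The decays $H/A\to Wtb$, including virtual $H^\pm$ exchange, are also known as contributions to the width~\cite{DKZ,DP}. Amplitude zeros are familiar in photon emission~\cite{MSS}, including emission in scalar decays~\cite{DHO}. To our knowledge, the longitudinal zero found below, the measurement of $m_\pm$ from the neutral peak, and the error estimates for both running modes are new.

\section{$W$ radiation at a muon collider}
\label{sec:MC}

We take a CP-conserving two-doublet model in the alignment limit. The heavy doublet $(H^+,\Phi)$, with $\Phi=(H+iA)/\sqrt2$, then has no vacuum expectation value, and
\begin{align}
-\mathcal L={}&y_b\,(\bar t_LH^++\bar b_L\Phi)\,b_R\nonumber\\
&+y_\mu\,(\bar\nu_LH^++\bar\mu_L\Phi)\,\mu_R+\text{h.c.}
\end{align}
We keep $m_t$ and $m_W$ exactly, and neglect $m_b$ and $m_\mu$ in the kinematics. We drop the coupling of the heavy doublet to $t_R$. It gives a $t\bar t$ rate of $1\%$ of the $b\bar b$ rate in the benchmark, and it cannot interfere with our amplitude because it produces the other $b$ chirality. Formulas for the $W\tau\nu$ channel follow by setting $m_t=0$.

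\subsection{Resonant production}

Consider $\mu^-(p_1)\mu^+(p_2)\to W^-(p_W)\,t(p)\,\bar b(\bar p)$, with $Q=p_1+p_2$ and $q=p+\bar p$. Let $E$ and $k$ be the $W$ energy and momentum in the collision frame, so that $q^2=s-2\rs E+m_W^2$. With complex masses $M^2=m^2-im\Gamma$, the propagators are
\begin{equation}
D_X=\frac1{s-M_X^2}\quad(X=H,A),\qquad D_\pm=\frac1{q^2-M_\pm^2}.
\end{equation}
The $W$ can come from the quark line, the scalar line or the muon line. Omitting the factor $y_\mu y_b\,g/\sqrt2$, the three diagrams sum to
\begin{align}
\mathcal M_X^\alpha={}&D_XS_1F^\alpha+D_XD_\pm S_1S_2\,(Q+q)^\alpha\nonumber\\
&-D_\pm S_2G^\alpha ,
\label{eq:amp}
\end{align}
where $S_1=\bar v(p_2)P_Lu(p_1)$, $S_2=\bar u(p)P_Rv(\bar p)$, and
\begin{align}
F^\alpha&=\frac{\bar u(p)\gamma^\alpha(\slashed p+\slashed p_W)P_Rv(\bar p)}{(p+p_W)^2},\\
G^\alpha&=-\frac{\bar v(p_2)(\slashed p_1-\slashed p_W)\gamma^\alpha P_Lu(p_1)}{(p_1-p_W)^2}.
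\end{align}
The relative signs can be checked at $m_t=0$, where
\begin{equation}
p_W\cdot\mathcal M_X=(M_X^2-M_\pm^2)\,D_XD_\pm S_1S_2 .
\end{equation}
This is the Goldstone boson amplitude. It shows why longitudinal $W$ emission responds to the mass splitting.

The two neutral states combine simply. Two left-handed muons reach the final state through the neutral propagator $(D_H+D_A)/2$ and through neutrino exchange. Two right-handed muons reach it only through $(D_H-D_A)/2$. Adding the squares gives $\frac12(|\mathcal M_H|^2+|\mathcal M_A|^2)$, for any neutral splitting. The charge-conjugate final state has the same rate.

We now separate the two poles, as is usual for radiation from an unstable particle~\cite{FKM}. Define
\begin{equation}
\Delta=\frac{M_\pm^2-M_X^2-m_W^2}{2\rs}.
\label{eq:Delta}
\end{equation}
Then $D_X^{-1}-D_\pm^{-1}=2\rs\,(E+\Delta)$. Since $(Q+q)^\alpha$ equals $2Q^\alpha$ when contracted with a $W$ polarization, Eq.~(\ref{eq:amp}) becomes
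\begin{align}
\mathcal M_X^\alpha={}&D_XS_1\Big[F^\alpha-\frac{S_2Q^\alpha}{\rs\,(E+\Delta)}\Big]\nonumber\\
&-D_\pm S_2\Big[G^\alpha-\frac{S_1Q^\alpha}{\rs\,(E+\Delta)}\Big].
\label{eq:poles}
\end{align}
The first term dominates on the neutral peak, and the second where $q^2\simeq m_\pm^2$. The three widths are equal up to $SU(2)$ breaking, so we take $\Delta$ real. For $X=A$, the condition $\Delta=0$ is Eq.~(\ref{eq:mssm}).

\subsection{$W$ polarization}

We evaluate the first bracket in the rest frame of $q$. Let the $W$ move along $z$ and the top along $\hat t=(\sin\theta,0,c)$, with $c=\cos\theta$. Define
\begin{gather}
r=\frac{m_t^2}{q^2},\qquad \gamma=\frac{\rs-E}{\sqrt{q^2}},\qquad \lambda=\frac{k}{\sqrt{q^2}},\\
w=\frac{(p+p_W)^2}{\rs}=r\rs+(1-r)(E-kc).
\end{gather}
In this frame $Q=\rs\,(\gamma,0,0,\lambda)$. The $W$ polarization vectors are $\hat x$, $\hat y$ and
\begin{equation}
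\epsilon_z=\big(\rs\,\lambda,\,0,\,0,\,\rs\,\gamma-\sqrt{q^2}\big)/m_W .
\end{equation}

Only one top helicity has $S_2\ne0$, and for it $|S_2|^2=(1-r)q^2$. Put $n_\pm=(1,\pm\hat t)$ and $e=(0,c,i,-\sin\theta)$. The Dirac equation lets us replace $\slashed p+\slashed p_W$ by $\slashed Q$ in $F^\alpha$. A trace of four Dirac matrices then gives, for this helicity,
\begin{align}
\frac{F^\alpha}{S_2}=\frac1{\rs\,w}\Big[&Q^\alpha+\tfrac12\big(n_+^\alpha\,n_-\!\cdot Q-n_-^\alpha\,n_+\!\cdot Q\big)\nonumber\\
&+\tfrac i2\,\epsilon^{\alpha\nu\rho\sigma}n_{+\nu}Q_\rho n_{-\sigma}\Big].
\end{align}
For the other helicity, up to a phase,
\begin{equation}
\frac{F^\alpha}{\sqrt{(1-r)q^2}}=\frac{\sqrt r}{\rs\,w}\big[e^\alpha\,n_-\!\cdot Q-n_-^\alpha\,e\cdot Q\big].
\end{equation}
Contracting the bracket with the three polarization vectors gives one vector for each helicity:
\begin{align}
a_x&=-\frac{\gamma\sin\theta}{w},\qquad a_y=\mp\frac{i\lambda\sin\theta}{w},\nonumber\\
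a_z&=\frac1{m_W}\Big[\frac{k-Ec}{w}-\frac{k}{E+\Delta}\Big],
\label{eq:a}\\
\mathbf b&=\frac{\sqrt r}{w}\Big(-\gamma c-\lambda,\;\mp i(\gamma+\lambda c),\;\frac{E\sin\theta}{m_W}\Big).
\label{eq:b}
\end{align}
The signs of the $y$ components will not matter. \emph{Only $a_z$ depends on the charged Higgs mass.}

Let $\mathbf n$ be the axis of the $W$ decay in its rest frame. We do not distinguish its two ends, so hadronic decays can be used. The decay distribution is
\begin{equation}
\mathcal W(\mathbf n)=\frac3{8\pi}\big(\Tr R-\mathbf n\!\cdot\! R\,\mathbf n\big),\quad R=\operatorname{Re}(\mathbf{aa}^\dagger+\mathbf{bb}^\dagger).
\label{eq:W}
\end{equation}
Relative to the two-body decay, the $W$ phase space contributes $k\,dE/4\pi^2$ and its coupling contributes $g^2/2$. The $t\bar b$ phase space contributes $1-r$, and $|S_2|^2$ contributes $(1-r)q^2/s$. The number of three-body events, summed over both charges, is therefore
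\begin{equation}
dN_3=N\frac{g^2}{8\pi^2}\,K\,k\,dE\,\frac{dc}2\,\mathcal W\,d\Omega_{\mathbf n},
\label{eq:rate}
\end{equation}
with $K=(1-r)^2q^2/s$.

Solving $a_z=0$ gives a line of zeros in the Dalitz plot,
\begin{equation}
c_0(E)=\frac{k\,[\Delta-r(\rs-E)]}{m_W^2+E\Delta+rk^2}.
\label{eq:zero}
\end{equation}
At fixed $E$ this is a one-to-one function of $\Delta$, so it fixes both the size and the sign of the splitting. In the $W\tau\nu$ channel $r=0$ and $\mathbf b=0$, and the resonant decay emits no longitudinal $W$ at all along $c_0=k\Delta/(m_W^2+E\Delta)$. \emph{This line is $\theta=90^\circ$, for every $W$ energy, if and only if $m_\pm^2=m_X^2+m_W^2$.}

\section{Sensitivity on the peak}
\label{sec:sens}

From now on $\beta=k/E=\tanh\eta$ is the $W$ velocity, and $E=m_W\cosh\eta$. We evaluate errors at $\Delta=0$, where
\begin{equation}
\frac{\partial a_z}{\partial m_\pm}=\frac{\beta}{m_WE}
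\end{equation}
up to a factor $m_\pm/\rs\simeq1$. Define the information per unit change of $a_z$ by
\begin{equation}
f=\int d\Omega_{\mathbf n}\,\frac{(\partial\mathcal W/\partial a_z)^2}{\mathcal W}.
\end{equation}
We insert this in Eq.~(\ref{eq:rate}) and use $dE=k\,d\eta$ and $g=2m_W/v$. The Fisher information on $m_\pm$ is then $2NL/\pi^2v^2$, with
\begin{equation}
L=\frac18\int d\eta\,\beta^4K\int dc\,f .
\label{eq:L}
\end{equation}
This is Eq.~(\ref{eq:main}). The width has dropped out. It enters only through the neglected second term of Eq.~(\ref{eq:poles}), which is of relative size $\Gamma/2E$.

The Cauchy--Schwarz inequality gives
$(\partial\sum|\mathcal M|^2)^2\le4\sum|\mathcal M|^2\sum|\partial\mathcal M|^2$
in every bin. Hence $f\le4$ for any analysis of these events, even one that measures all spins.

\subsection{The heavy limit}

For $E,m_t\ll\rs$ we have $K=1$ and $\mathbf b=0$, and the $W$ is linearly polarized along
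\begin{equation}
\mathbf a=-\frac{(\sin\theta,\,0,\,\xi c)}{E(1-\beta c)},\qquad \xi=\frac{m_W}{E}.
\label{eq:soft}
\end{equation}
The angle $\psi$ between $\mathbf a$ and the $z$ axis satisfies $\cos^2\psi=\xi^2c^2/(1-\beta^2c^2)$.

A change of $a_z$ both stretches and rotates $\mathbf a$. The stretch changes the rate and contributes $4\cos^2\psi$ to $f$. The rotation turns the decay pattern $(3/8\pi)\sin^2\chi$, where $\chi$ and $\phi$ are polar angles about $\mathbf a$. It contributes
\begin{equation}
\sin^2\psi\;\frac3{8\pi}\int d\Omega\;4\cos^2\chi\cos^2\phi=\sin^2\psi .
\end{equation}
The cross term vanishes on integrating over $\phi$, so $f=1+3\cos^2\psi$. Using $\frac12\int dc\,\cos^2\psi=\xi^2(\eta-\beta)/\beta^3$ and $d\beta=\xi^2d\eta$, we find
\begin{equation}
L=\frac\eta8\,(2-3\xi^2)+\frac\beta8-\frac{\beta^3}3 ,
\label{eq:Lsoft}
\end{equation}
evaluated at the largest $W$ energy accepted. This is $0.27$ for $E<300\,\gev$, and it grows as $\frac14\ln(2E/m_W)$. At fixed $N$ the absolute error therefore improves slowly as the doublet gets heavier.

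The same argument locates $A$ from the $H$ peak when the two are resolved, with $\Gamma\ll|m_A-m_H|\ll m_Z$. Let the final fermion have $Z$ couplings $g_V\pm g_A$, with $|2g_A|=m_Z/v$, and now put $\Delta=m_A-m_H$ and $\xi=m_Z/E$. Adding emission from the fermion, the antifermion and the scalar line, the two final helicity states have
\begin{equation}
E\,\mathbf a=-\frac{2(g_V\pm g_A\beta c)}{1-\beta^2c^2}(\sin\theta,0,\xi c)\pm\frac{2g_A\beta\Delta}{m_Z}\,\hat z .
\end{equation}
Both unperturbed vectors lie along the direction in Eq.~(\ref{eq:soft}). Averaging the two matrices $R$ multiplies $f$ by $g_A^2\beta^2c^2/(g_V^2+g_A^2\beta^2c^2)$, and the coupling supplies a further factor $\frac12$. For $g_V=0$, which is nearly true of the $\tau$, we get $\delta m_A=\pi v/\sqrt{NL}$. If $H$ and $A$ are produced equally their linear terms cancel, so overlapping neutral states still need the scan of Ref.~\cite{EM}.

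\subsection{An explicit estimator}

At finite mass, and with background, we bound $L$ from below by constructing a weighted event count, in the spirit of optimal observables~\cite{AS,Davier}. Write
\begin{equation}
R=\mathbf a_0\mathbf a_0^T+R',\qquad \mathbf a_0=(a_x,0,a_z).
\end{equation}
The matrix $R'$ collects $a_y$, $\mathbf b$ and the background. It is positive semidefinite and independent of $m_\pm$. Our bound on the variance needs only its trace $B$.

Choose axis 1 along $\mathbf a_0$ and axis 3 along $y$, with $\hat z=\cos\psi\,\hat e_1+\sin\psi\,\hat e_2$. Give each event the weight
\begin{equation}
O=2\cos\psi-\tfrac72\sin\psi\;n_1n_2 ,
\end{equation}
computed at a fixed trial value of $m_\pm$. Integrals against Eq.~(\ref{eq:W}) are
\begin{gather}
\langle1\rangle=\Tr R,\qquad\langle n_1n_2\rangle=-\frac{R_{12}}5,\nonumber\\
\langle n_1^2n_2^2\rangle=\frac{2\Tr R+R_{33}}{35}.
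\end{gather}
We also have $\partial\Tr R/\partial a_z=2|\mathbf a_0|\cos\psi$ and $\partial R_{12}/\partial a_z=|\mathbf a_0|\sin\psi$. With $U=4\cos^2\psi+\frac7{10}\sin^2\psi$, it follows that
\begin{align}
\partial\langle O\rangle/\partial a_z&=U|\mathbf a_0|,\\
\langle O^2\rangle&=U\Tr R+\tfrac{14}5\cos\psi\sin\psi\,R'_{12}\nonumber\\
&\quad+\tfrac7{20}\sin^2\psi\,R'_{33}.
\end{align}
Positivity gives $|R'_{12}|\le\frac12(R'_{11}+R'_{22})$. Both $\frac75|\cos\psi\sin\psi|$ and $\frac7{20}\sin^2\psi$ are at most $U/2$. Hence
\begin{equation}
\langle O^2\rangle\le U\big(|\mathbf a_0|^2+\tfrac32B\big).
\end{equation}

For Poisson counts, $\langle O^2\rangle$ is the variance of the summed weight. We multiply $O$ in each $(E,c)$ cell by $\partial\langle O\rangle/\partial m_\pm$ divided by this upper bound, add the cells, and solve for $m_\pm$. For large samples the error is no greater than Eq.~(\ref{eq:main}), with $f$ in Eq.~(\ref{eq:L}) replaced by
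\begin{equation}
f_0=\frac{4a_z^2+\frac7{10}a_x^2}{a_x^2+a_z^2+\frac32B}.
\label{eq:f0}
\end{equation}
This holds whatever the polarization of the background.

\subsection{The continuum}

Gauge boson exchange requires opposite muon helicities, so it does not interfere with the signal. We estimate it at leading power in $E/\rs$ and $m_t/\rs$, where soft emission factorizes.

For left-handed muons and quarks, the hard processes $\mu^-\mu^+\to b\bar b$, $\mu^-\mu^+\to t\bar t$ and $\nu\mu^+\to t\bar b$ have coefficients
\begin{equation}
A_{b,t}=\pm\frac{g^2}4-\frac{g'^2}{12},\qquad A_\nu=A_b-A_t=\frac{g^2}2 .
\end{equation}
Each has cross section $A^2/16\pi s$ and angular weight $\frac34(1+x)^2$, where $x$ is the cosine of the angle between the quark and the $\mu^-$ beam. The emission current is
\begin{equation}
J=\frac{A_b\,p}{p\cdot p_W}-\frac{A_t\,\bar p}{\bar p\cdot p_W}-\frac{A_\nu\,p_1}{p_1\cdot p_W}.
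\end{equation}
For right-handed muons $A_\nu=0$ and $A_b=A_t=A_R\equiv-g'^2/6$.

Since $p_W\cdot J=0$, the polarization sum is $-J^2$. To average it over the beam direction, we expand $\frac34(1\mp x)(1+x)^2$ in Legendre polynomials $P_l$ and use the addition theorem. Including both charges,
\begin{align}
d\sigma_{\rm cont}&=\frac{g^2}{8\pi^2}\,\frac{k\,dE}{E^2}\,\frac{dc}2\,C,
\label{eq:cont}\\
C&=\frac1{4\pi s}\Big[\frac{2(A_bA_t+A_R^2)}{1-\beta^2c^2}\nonumber\\
&\qquad\qquad+\frac{A_bA_\nu T_1}{1-\beta c}-\frac{A_tA_\nu T_2}{1+\beta c}\Big],
\label{eq:C}
\end{align}
where, with $P_l=P_l(c)$,
\begin{align}
T_1&=\tfrac12h_0+\tfrac3{10}h_1P_1-\tfrac12h_2P_2-\tfrac3{10}h_3P_3,\nonumber\\
T_2&=\tfrac32h_0+\tfrac{27}{10}h_1P_1+\tfrac32h_2P_2+\tfrac3{10}h_3P_3 .
\end{align}
The moments $h_l=\frac12\int_{-1}^1dx\,P_l(x)/(1-\beta x)$ are
\begin{gather}
h_0=\eta/\beta,\qquad h_1=(h_0-1)/\beta,\\
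h_2=\tfrac12(3h_1/\beta-h_0),\qquad h_3=\tfrac13(5h_2/\beta-2h_1).\nonumber
\end{gather}
Comparing Eq.~(\ref{eq:cont}) with Eq.~(\ref{eq:rate}), the noise term in Eq.~(\ref{eq:f0}) is
\begin{equation}
B=|a_y|^2+|\mathbf b|^2+\frac{C}{\sigma_{b\bar b}\,KE^2},
\end{equation}
where $\sigma_{b\bar b}$ is the resonant two-body cross section.

\section{Natural Supersymmetry Example}
\label{sec:NS}

From Ref.~\cite{EM} we take $m_A=1550\,\gev$, $m_H=1560\,\gev$, the mean width $\Gamma=19.35\,\gev$, $Br(\mu^+\mu^-)=2.9\times10^{-4}$ and $Br(b\bar b)=0.645$. The superpartner spectrum plays no other role. We use $m_W=80.4\,\gev$, $m_t=173\,\gev$ and $g'^2=0.128$. The collider runs at the mean neutral mass, $\rs=m=1555\,\gev$, and we set $m_\pm^2=m^2+m_W^2$.

These branching ratios give $\sigma_{b\bar b}=0.60$~pb at that energy, while the fit reported in Ref.~\cite{EM} gives $1.0$~pb. We quote results for both normalizations.

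We keep only the first term of Eq.~(\ref{eq:poles}), at $\Delta=0$. The corrections to the quantities in our estimator are of second order, about $(11\,\gev/E)^2$, for two reasons. First, terms linear in $\operatorname{Re}(D_\pm/D_X)$ or in $m_X-m$ cancel between $H$ and $A$. Second, after averaging over the beam direction, the term linear in $\operatorname{Im}(D_\pm/D_X)$ changes only $R_{yz}$, which the estimator does not use. An actual fit would retain all of Eq.~(\ref{eq:poles}).

We accept events with $c>0$ and $\eta<2$, that is $E<302\,\gev$. They number about $0.6\%$ of $N$. Because
\begin{equation}
(\bar p+p_W)^2=rm_W^2+(1-r)\rs\,(E+kc),
\end{equation}
the $W\bar b$ mass exceeds $350\,\gev$ throughout this region, which excludes on-shell top pairs. The three coefficients in Eq.~(\ref{eq:C}), including the prefactor, are $-278$, $263$ and $322$~fb.

Table~\ref{tab:L} gives the integral of Eq.~(\ref{eq:f0}), evaluated by Simpson's rule with steps of $\frac14$ in $c$ and $\frac12$ in $\eta$. As a sample point, take $\eta=1.5$, $c=0.5$ and $\sigma_{b\bar b}=0.60$~pb. Then $wa_x=-0.873$, $wa_z=-0.479$ and $w^2B=0.105+0.894$, the last term being the continuum. This gives $f_0=0.58$.

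\begin{table}[t]
\caption{The integral $L$ for the explicit estimator. The last three columns give $\int_0^1dc\,f_0$ without the continuum, and with it for the two signal normalizations. The integrand of $L$ vanishes at $\eta=0$.}
\label{tab:L}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\eta$ & $E$ (GeV) & $\beta^4K$ & No cont. & $0.60$ pb & $1.0$ pb\\ \hline
0.5 & 91 & 0.039 & 1.82 & 0.96 & 1.19\\
1.0 & 124 & 0.275 & 1.72 & 0.95 & 1.15\\
1.5 & 189 & 0.493 & 1.51 & 0.79 & 0.97\\
2.0 & 302 & 0.509 & 1.23 & 0.60 & 0.75\\ \hline
\multicolumn{3}{c}{$L$} & 0.101 & 0.053 & 0.065
\end{tabular}
\end{ruledtabular}
\end{table}

With $500\,\ifb$ the estimator gives $\delta m_\pm=4.3\,\gev$ or $3.0\,\gev$, as shown in Table~\ref{tab:res}. The statistical errors on $N$, and on the mean neutral mass from the scan, are negligible by comparison. We have used only part of the Dalitz plot and have ignored the beam direction, so there is room to do better. The bound $f\le4$ limits that room: over the full phase space $L\le\int d\eta\,\beta^4K\simeq0.83$, so no analysis of these $Wtb$ events can go much below $1\,\gev$.

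\section{$H^\pm$ factory}
\label{sec:factory}

A modest increase in energy reaches the second pole of Eq.~(\ref{eq:poles}). The charged Higgs then appears as a peak in the mass $\sqrt{q^2}$ recoiling against a slow $W$. We choose $\rs=1684\,\gev$, which places the peak at $\eta=1$, or $E=124\,\gev$. On-shell top pairs at this energy give only $W$ bosons above $185\,\gev$.

The second bracket is evaluated in the same way as the first. Let $\theta'$ be the angle between the $W^-$ and the $\mu^-$ in the collision frame, with $c'=\cos\theta'$, and put $E'=E-m_W^2/\rs$. At $\Delta=0$,
\begin{align}
|a'_x|^2+|a'_y|^2&=\frac{[(\rs-E)^2+k^2]\sin^2\theta'}{s\,(E'-kc')^2},\nonumber\\
a'_z&=\frac1{m_W}\Big[\frac{k-E'c'}{E'-kc'}-\frac kE\Big].
\end{align}
The sum of squares reproduces the alignment limit of Eq.~(8) of Ref.~\cite{AAD}. Its angular average is
\begin{align}
m_W^2\overline{|\mathbf a'|^2}={}&1+\beta^2-\frac{2E'}E+\frac{4m_W^2}s(\ell-1)\nonumber\\
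&+\frac{2m_W^2m_\pm^2\,\ell}{sEE'},
\end{align}
where $\ell=(E'/k)\operatorname{artanh}(k/E')$. In terms of the neutral partial width $\Gamma_{\mu\mu}=y_\mu^2m/16\pi$, the cross section for both charges is
\begin{equation}
\sigma(W^\mp H^\pm)=\frac{g^2\,\Gamma_{\mu\mu}\,k}{2m\rs}\;\overline{|\mathbf a'|^2}.
\end{equation}
For the benchmark, $m_W^2\overline{|\mathbf a'|^2}=0.645$ and $\Gamma_{\mu\mu}=5.6$~MeV, giving $1.68$~fb. Isospin gives $Br(H^\pm\to tb)=(1-r)^2Br(b\bar b)=0.63$. The signal is thus $1.06$~fb, with a peak height of $0.035$~fb/GeV.

The average of $C$ over $c$ at this energy is $485$~fb. By Eq.~(\ref{eq:cont}), and using $|dE/d\sqrt{q^2}|=m_\pm/\rs$, the continuum under the peak is $0.015$~fb/GeV. The ratio of continuum to peak height is $\kappa=0.43$.

To estimate the errors we neglect the slow variation of phase space across the peak, and the neutral-pole term, whose relative amplitude is $\Gamma/2E\simeq0.08$. For $n$ signal events the density is then
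\begin{equation}
\frac{2n}{\pi\Gamma_\pm}\Big(\frac1y+\kappa\Big),\qquad y=1+x^2,
\end{equation}
with $x=2(\sqrt{q^2}-m_\pm)/\Gamma_\pm$. We fit $m_\pm$, $\Gamma_\pm$ and $n$, taking the continuum as known. The Fisher matrix involves
\begin{equation}
I_j=\frac1\pi\int_{-\infty}^\infty\frac{dx}{y^j(1+\kappa y)} .
\end{equation}
With $\zeta=\sqrt{1+1/\kappa}$, partial fractions give
\begin{equation}
I_1=1-\frac1\zeta,\quad I_2=\frac12-\kappa I_1,\quad I_3=\frac38-\kappa I_2 .
\end{equation}
The mass is uncorrelated with the other two parameters by symmetry, and its information is $16n(I_2-I_3)/\Gamma_\pm^2$. The information on $\ln\Gamma_\pm$, after eliminating $n$, is $4n(I_3-I_2^2/I_1)$. Therefore
\begin{align}
\delta m_\pm&=\frac{\Gamma_\pm(\zeta+1)}{\sqrt{2n(\zeta-1)(\zeta+3)}},\\
\frac{\delta\Gamma_\pm}{\Gamma_\pm}&=\sqrt{\frac{2(\zeta+1)}{n(\zeta-1)}} .
\end{align}

\begin{table}[t]
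\caption{Statistical errors from the $Wtb$ channel with $500\,\ifb$ at each energy and unit efficiency. The two columns differ by a common rescaling of the signal rates.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lcc}
$\sigma_{b\bar b}$ on the peak & $0.60$ pb & $1.0$ pb\\ \hline
\multicolumn{3}{c}{$\rs=1555\,\gev$}\\
$N$ & $3.0\times10^5$ & $5.0\times10^5$\\
$\delta m_\pm$ (GeV), explicit estimator & 4.3 & 3.0\\
\quad without continuum & 3.1 & 2.4\\
\quad limit for any analysis & 1.1 & 0.85\\ \hline
\multicolumn{3}{c}{$\rs=1684\,\gev$}\\
$n$ & 530 & 880\\
$\kappa$ & 0.43 & 0.26\\
$\delta m_\pm$ (GeV) & 0.84 & 0.59\\
$\delta\Gamma_\pm/\Gamma_\pm$ & $11\%$ & $8\%$
\end{tabular}
\end{ruledtabular}
\end{table}

The results are in Table~\ref{tab:res}. The $2.1\,\gev$ splitting of Eq.~(\ref{eq:mssm}) is $2.5$ to $3.5$ times the error on $m_\pm$.

For this benchmark the higher-energy run is about five times more precise, whereas the peak measurement needs no running beyond the neutral Higgs program. The balance shifts as the width grows. In the heavy limit, at equal luminosity,
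\begin{equation}
n=N\,\frac{\pi\Gamma}2\,\frac{g^2}{8\pi^2}\,\frac{2\eta-\beta}{E},
\end{equation}
so at fixed $N$ the recoil error grows as $\sqrt\Gamma$, while Eq.~(\ref{eq:main}) stays fixed. Without continuum, and at the best $E$, the two errors are equal for $\Gamma\simeq56\,\gev/L$. A $6\,\tev$ doublet with the same $\Gamma/m$ has $\Gamma=75\,\gev$, and Eq.~(\ref{eq:Lsoft}) gives $L=0.64$ for $E<1.2\,\tev$. This suggests that the two methods become comparable there, although the condition $\Gamma\ll E$ is then marginal.

\section{Discussion}
\label{sec:disc}

An $H/A$ factory can determine all three masses of the heavy doublet. The scan of Ref.~\cite{EM} gives $m_H$ and $m_A$. Longitudinal $W$ emission on the same peak gives $m_\pm$ to a few parts per thousand, at an energy too low to produce even one $H^\pm$. A run slightly above the peak gives $m_\pm$ to about five parts in $10^4$, together with the charged width. That is several times smaller than the relative errors projected for pair production~\cite{CDR,BF}, but those studies include a detector and ours does not. We have not improved the separation of overlapping $H$ and $A$ states.

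Three issues must be settled before these numbers become experimental projections. The first is reconstruction. We have ignored resolution, initial-state photon radiation, and reducible backgrounds such as those from $WWZ$ or superpartner production. A uniform efficiency $\varepsilon$ multiplies every error by $\varepsilon^{-1/2}$.

The second is the continuum. Our leading-power estimate omits top mass and Yukawa effects, which may be sizable at $1.5\,\tev$. The errors are not very sensitive to this: doubling the continuum at most halves the information, and so raises them by no more than $\sqrt2$.

The third is higher orders. Most of the on-peak information comes from the rate term $4a_z^2$ in Eq.~(\ref{eq:f0}), so signal and continuum must be predicted at the percent level. That requires at least the QCD and electroweak corrections to Eq.~(\ref{eq:rate}). The recoil measurement locates a kinematic peak and is much less demanding. Loop corrections to Eq.~(\ref{eq:mssm}) will be needed to interpret either result.

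Neither measurement assumes supersymmetry. The $W$ coupling that links $H^\pm$ to $H$ and $A$ is fixed by gauge invariance, so the same formulas apply to any narrow, aligned doublet that couples to muons and decays mainly to down-type quarks or charged leptons.

\end{document}
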